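\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[left=3.25cm,right=3.25cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\cpx}[1]{#1\text{-}\mathrm{mC}_R}
\newcommand{\ncpx}{\cpx{n}}
\newcommand{\bgmod}{\mathrm{bgMod}_R}
\newcommand{\cl}[2]{{#1}\text{-}\mathrm{#2}}
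\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ho}{Ho}

\title{Model category structures on multicomplexes at the limit page}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that multicomplexes, and their truncated versions, carry right proper cofibrantly generated model structures whose weak equivalences are the morphisms inducing an isomorphism on the page $E_\infty$ of the associated spectral sequence. This extends the model structures known for each finite page, with no boundedness or convergence hypothesis. The new structures are Quillen equivalent to one another, and their homotopy category is the category of bigraded modules. They depend on a bound for the lengths of the differentials in fibrant objects. We prove that such a bound is unavoidable and determine exactly which bounds occur. We also give model structures for the associated graded of total cohomology.
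\end{abstract}

\maketitle

\section{Introduction}

We construct model structures on multicomplexes in which weak equivalences are detected on the limit page of the spectral sequence. The ground ring $R$ is any non-zero commutative unital ring. For $2\leq n\leq\infty$, let $\ncpx$ be the category of $n$-multicomplexes, so that $n=2$ gives bicomplexes and $n=\infty$ gives all multicomplexes.

For each finite $r\geq 0$, Fu, Guan, Livernet and Whitehouse \cite{fglw} put a right proper cofibrantly generated model structure on $\ncpx$ whose weak equivalences are the morphisms inducing an isomorphism on $E_{r+1}$. They showed that, up to Quillen equivalence, it does not depend on $n$. The case of bicomplexes is due to Cirici, Egas Santander, Livernet and Whitehouse \cite{celw}, who also treated filtered complexes. Brotherston \cite{br1,br2} then proved that the structures on bicomplexes and filtered complexes are left proper, stable and Quillen equivalent for all finite $r$, and that those on filtered complexes are monoidal. There are versions for two spectral sequences at once \cite{clw,hu}, and related theories for spectral sequences themselves \cite{lw} and for filtered objects in stable $\infty$-categories \cite{aitken}. All of these are indexed by finite pages. Muro and Roitzheim \cite{mr} give model structures detected by total homology, for objects concentrated in a half-plane.

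To our knowledge the case $r=\infty$ has not been treated before. The arguments for finite $r$ use that $E_r$ commutes with filtered colimits and that every object can be made fibrant. Both features are lost in the limit. The finite staircase bicomplexes have $E_\infty=0$, but the union of a chain of them, and the product of a suitable family of them, do not.

\medskip

Here is what we prove. Write $p$ for the column and $m$ for the total degree. Given a function $\tau(p,m)\geq p$, call a multicomplex \emph{$\tau$-bounded} if every non-zero differential of its spectral sequence that arrives in position $(p,m)$ starts in a column $\leq\tau(p,m)$. Call $\tau$ \emph{admissible} if
\[
\limsup_{p\to-\infty}\tau(p,m)=+\infty\qquad\text{for every }m\in\Z .
\]
An example is $\tau(p,m)=|p|$.
\begin{enumerate}
\item For each admissible $\tau$ there is a right proper cofibrantly generated model structure on $\ncpx$ whose weak equivalences are the $E_\infty$-isomorphisms and whose fibrant objects are the $\tau$-bounded ones. The fibrations and both generating sets are explicit (Theorem~\ref{T:model}).
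\item These structures are Quillen equivalent as $n$ and $\tau$ vary. The functor $E_\infty$ identifies their homotopy category with bigraded $R$-modules, and their mapping spaces are homotopy discrete (Theorems~\ref{T:ho} and~\ref{T:equiv}).
\item In \emph{any} model structure with these weak equivalences, the fibrant objects are $\tau$-bounded for some $\tau$, and every such $\tau$ is admissible (Theorem~\ref{T:sharp}).
\end{enumerate}
Thus the existence and comparison theorems of \cite{fglw} hold in the whole range $0\leq r\leq\infty$, and the condition on $\tau$ is sharp. We also show that no model structure for the $E_\infty$-isomorphisms is left proper, monoidal, or invariant under shifting columns (Corollary~\ref{C:no}).

Two other classes have a claim to be the limit of the finite ones, and we settle both. The morphisms that are isomorphisms on some finite page are not the weak equivalences of any model structure (Proposition~\ref{P:union}). The morphisms that are isomorphisms on the associated graded of total cohomology are the weak equivalences of a proper one (Theorem~\ref{T:tot}).

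The use of witness cycles and their representing objects comes from \cite{celw,fglw}. We combine it with the standard description of the limit page by an exact couple, for which see \cite{boardman}, and with two notions from abelian $p$-groups \cite{fuchs}: elements of infinite height, and groups presented by trees. The new point is that a sufficiently long cell cannot raise heights beyond a fixed bound (Lemma~\ref{L:cell}). This replaces commutation with filtered colimits.

\medskip

Section~\ref{S:prelim} fixes conventions and describes the limit page. The model structures are built in Section~\ref{S:model} and compared in Section~\ref{S:rel}. Section~\ref{S:sharp} contains the converse results. Section~\ref{S:tot} deals with total cohomology, and Section~\ref{S:bounded} with the left half-plane, where every object can be made fibrant.

\section{Notations and preliminaries}\label{S:prelim}

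Throughout, $2\leq n\leq\infty$.

\begin{defn}
An \emph{$n$-multicomplex} is a bigraded $R$-module $A=\{A^m_p\}_{p,m\in\Z}$ with maps $d_i\colon A^m_p\to A^{m+1}_{p-i}$ for $i\geq0$, such that $d_i=0$ for $i\geq n$ and $\sum_{i+j=l}d_id_j=0$ for all $l$. Morphisms preserve the bigrading and commute with each $d_i$. We say that $A^m_p$ lies in \emph{column} $p$, \emph{degree} $m$ and \emph{position} $(p,m)$.
\end{defn}

Our $A^m_p$ is $A^{p,p+m}$ in \cite{fglw}, and on it our $d_i$ is $(-1)^{im}$ times the map used there. This gives an isomorphic category and does not change the modules $Z_r$ and $B_r$ below. As $\ncpx$ is a category of bigraded modules over a bigraded algebra, it is abelian, limits and colimits exist and are computed positionwise, and every object is small.

For integers $p\leq s$ put $A[p,s]=\bigoplus_{p\leq i\leq s}A_i$ and $A[p,\infty)=\bigoplus_{i\geq p}A_i$. These are cochain complexes under $d=\sum_i d_i$, where components in columns $<p$ are discarded. For $r\geq1$, the spectral sequence of $A$ has $E_r=Z_r/B_r$, where
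\begin{align*}
Z_r(A)_p&=\{z\in A_p\mid z\text{ is the column $p$ component of a cocycle of }A[p-r+1,p]\},\\
B_r(A)_p&=\{z\in A_p\mid z\text{ is a coboundary in }A[p,p+r-1]\};
\end{align*}
see \cite{lwz} and \cite[Proposition 2.2]{fglw}. We have $B_1\subseteq B_2\subseteq\dots\subseteq Z_2\subseteq Z_1$. The differential of $E_r$ lowers the column by $r$, and has kernel $Z_{r+1}/B_r$ and image $B_{r+1}/B_r$.

\begin{defn}
Put $Z_\infty=\bigcap_rZ_r$, $B_\infty=\bigcup_rB_r$ and $E_\infty=Z_\infty/B_\infty$. A morphism $f$ is an \emph{$E_\infty$-isomorphism} if $E_\infty(f)$ is an isomorphism. The class of these is denoted $\Ee_\infty$.
\end{defn}

The class $\Ee_\infty$ satisfies two-out-of-three, is closed under retracts, and contains every morphism that is an isomorphism on some finite page.

\begin{defn}
Let $T(A)^m_p=H^m(A[p,\infty))$, and let $t\colon T(A)^m_p\to T(A)^m_{p+1}$ be induced by the projection. The submodule of \emph{elements of infinite height} is
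\[
U(A)^m_p=\bigcap_{k\geq0}t^k\,T(A)^m_{p-k}.
\]
\end{defn}

Thus $U(A)\subseteq T(A)$ are bigraded $R[t]$-modules in which each element is killed by a power of $t$. The functor $T$ commutes with direct sums and filtered colimits, and takes short exact sequences to long exact sequences. The functor $U$ commutes with direct sums. An element $z\in Z_1(A)_p$ is a cocycle of $A[p,\infty)$, and we write $[z]\in T(A)_p$ for its class.

\begin{lemma}\label{L:socle}
The map $z\mapsto[z]$ induces a natural isomorphism
\[
E_\infty(A)\cong\ker\bigl(t\colon U(A)\to U(A)\bigr).
\]
In particular, if $U(f)$ is an isomorphism then $f\in\Ee_\infty$, and $E_\infty(A)=0$ if and only if $U(A)=0$.
\end{lemma}

\begin{proof}
By the long exact sequence of $A_p\to A[p,\infty)\to A[p+1,\infty)$, the kernel of $t$ on $T(A)_p$ consists of the classes $[z]$ with $z\in Z_1(A)_p$. By definition, $[z]=0$ if and only if $z\in B_\infty(A)$. If $z\in Z_{k+1}(A)$, then $[z]$ is in the image of $t^k$. Conversely, let $[z]=t^k[c]$ for a cocycle $c$ of $A[p-k,\infty)$. The image of $c$ in $A[p,\infty)$ is $z+db$ for some $b$. Then $c-db$, computed in $A[p-k,\infty)$, is a cocycle of $A[p-k,p]$ with component $z$ in column $p$, so $z\in Z_{k+1}(A)$. This gives the isomorphism. The last assertion holds because $t$ is locally nilpotent.
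\end{proof}

\section{Model structures on $n$-multicomplexes for the limit page}\label{S:model}

\subsection{Cofibrantly generated model categories}

For a set $I$ of morphisms, $\cl{I}{inj}$ is the class of morphisms with the right lifting property with respect to $I$, and $\cl{I}{cell}$ is the class of transfinite compositions of pushouts of members of $I$. We use the following case of Kan's recognition theorem.

\begin{thm}[{\cite[Theorem 2.1.19]{hovey}}]\label{T:kan}
Consider a complete and cocomplete category in which every object is small. Let $\Ww$ be a class of morphisms that contains the identities, satisfies two-out-of-three and is closed under retracts. Let $I$ and $J$ be sets of morphisms with
\[
\cl{J}{cell}\subseteq\Ww\cap\cl{I}{cell}\qquad\text{and}\qquad\cl{I}{inj}=\Ww\cap\cl{J}{inj}.
\]
Then there is a model structure with weak equivalences $\Ww$, generating cofibrations $I$ and generating trivial cofibrations $J$.
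\end{thm}

\subsection{Witness cycles and representing objects}

Let $\Ss(p,m)$ be the $n$-multicomplex representing $A\mapsto Z_1(A)^m_p$. Given $y\in Z_1(X)^{m+1}_p$, we may freely adjoin to $X$ an element $b$ in position $(p,m)$ with $d_0b=y$. We call this \emph{attaching a generator}.

\begin{lemma}\label{L:gen}
Attaching a generator in position $(p,m)$ gives a monomorphism with cokernel $\Ss(p,m)$. The module $T(\Ss(p,m))$ is a single copy of $R$ in position $(p,m)$, spanned by the class of the generator.
\end{lemma}

\begin{proof}
By \cite[Propositions 4.2 and 4.4]{fglw}, $n$-multicomplexes are the modules, in complexes for $d_0$, over a dg algebra $\mathcal C_n$ whose cohomology is $R\oplus Rd_1$. The object $\Ss(p,m)$ is the free module on a copy of $R$. The object $\mathbb D(p,m)$ representing $A\mapsto A^m_p$ is the free module on the complex $R\xrightarrow{1}R$. Hence there is a short exact sequence
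\[
0\to\Ss(p,m+1)\to\mathbb D(p,m)\to\Ss(p,m)\to0 .
\]
Attaching a generator is a pushout of its first map, which proves the first claim.

If $b$ generates $\Ss=\Ss(p,m)$, then $\Ss$ lies in columns $\leq p$ and its $d_0$-cohomology is free on $b$ and $d_1b$. So $T(\Ss)_j=0$ for $j>p$, and $T(\Ss)_p=R\cdot[b]$. The connecting map of $\Ss_{p-1}\to\Ss[p-1,p]\to\Ss_p$ takes $b$ to $d_1b$, so $T(\Ss)_{p-1}=0$. The remaining columns are $d_0$-acyclic, so $T(\Ss)_j=0$ for all $j<p$.
\end{proof}

\begin{defn}
Let $\Gamma$ be a rooted tree, and write $|v|$ for the distance from a vertex $v$ to the root. A \emph{$\Gamma$-cocycle} of $A$ in position $(p,m)$ is a family of elements $a_v\in A^m_{p-|v|}$ with the following property. For each $v$, the sum $c_v$ of the $a_w$ along the path from the root to $v$ is a cocycle of $A[p-|v|,p]$. The element at the root is the \emph{leading term} and is written $a_0$.
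\end{defn}

\begin{lemma}\label{L:tree}
The functor of $\Gamma$-cocycles in position $(p,m)$ is represented by an $n$-multicomplex $\Pp_\Gamma(p,m)$. The $R$-module $T(\Pp_\Gamma(p,m))$ is free on the classes $[c_v]$, in positions $(p-|v|,m)$. We have $t[a_0]=0$, and $t[c_v]=[c_{v'}]$ if $v'$ is the parent of $v$.
\end{lemma}

\begin{proof}
Well-order the vertices so that each comes after its parent, and start from $\Ss(p,m)$ for the root. Suppose that $c_{v'}$ is a cocycle of $A[p-|v'|,p]$, where $v'$ is the parent of $v$. Its differential in $A[p-|v|,p]$ is an element $y$ of column $p-|v|$, and $d_0y=0$ because $d^2=0$. The condition at $v$ reads $d_0a_v=-y$. So the representing object is built by attaching one generator for each vertex.

At the step for $v$, the class $[c_v]$ maps to the generator of $T(\Ss(p-|v|,m))$. The long exact sequence therefore shows that this step adds a free summand $R\cdot[c_v]$ to $T$. At limit stages we use that $T$ commutes with filtered colimits. The formulas for $t$ are immediate.
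\end{proof}

\begin{exmp}\label{E:trees}
We need three kinds of tree.
\begin{enumerate}
\item A \emph{segment} with $s-p+1$ vertices, rooted at one end and placed at $(s,m)$, gives the object $\Kk(p,s;m)$ representing the degree $m$ cocycles of $A[p,s]$. Its module $T$ is $R$ in each position $(j,m)$ with $p\leq j\leq s$, and $t$ is the identity between these. So $U(\Kk(p,s;m))=0$. This is the object $\mathcal{ZW}^n_{s-p+1}(s,s+m)$ of \cite{fglw}.
\item An infinite \emph{ray} gives an object $\Ll(p,m)$. Its module $T$ is $R$ in each position $(j,m)$ with $j\leq p$, and $U(\Ll(p,m))=T(\Ll(p,m))$. This is $\mathcal{ZW}^n_\infty(p,p+m)$ in \cite[Definition 6.5]{fglw}.
\item The \emph{star} consists of one segment of each finite length, glued at their roots. It gives an object $\Pp(p,m)$. We call the corresponding cocycles \emph{witness $\infty$-cycles}; their leading terms are exactly the elements of $Z_\infty$. The quotient of $T(\Pp(p,m))$ by $R\cdot[a_0]$ is a direct sum of $R[t]$-modules, each lying in finitely many columns. Hence $U(\Pp(p,m))=R\cdot[a_0]$.
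\end{enumerate}
\end{exmp}

\begin{defn}
Let $z\in Z_1(X)^m_p$ and $s\geq p$. Define $X\langle z,s\rangle$ by freely adjoining to $X$ elements $b_s,\dots,b_p$ of degree $m-1$, with $b_j$ in column $j$, such that $b=\sum b_j$ satisfies $db=z$ in columns $\geq p$. Put $\Qq(p,s;m)=\Pp(p,m)\langle a_0,s\rangle$.
\end{defn}

A morphism $X\langle z,s\rangle\to Y$ is a morphism $f\colon X\to Y$ together with an element $b\in Y[p,s]^{m-1}$ such that $db=f(z)$. The pushouts of $\Pp(p,m)\to\Qq(p,s;m)$ are the morphisms $X\to X\langle z,s\rangle$ with $z\in Z_\infty(X)^m_p$. As in Lemma~\ref{L:tree}, we can form $X\langle z,s\rangle$ by attaching the generators $b_s,\dots,b_p$ in turn. So there is a short exact sequence
\begin{equation}\label{E:ses}
0\to X\to X\langle z,s\rangle\to\Kk(p,s;m-1)\to0 .
\end{equation}

\subsection{Attaching cells}

For $e\leq j$ put
\[
V^k_{e,j}(A)=\coker\bigl(t^{j-e}\colon T(A)^k_e\to T(A)^k_j\bigr).
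\]
These functors commute with filtered colimits. An element of $T(A)^k_j$ lies in $U(A)$ if and only if it vanishes in $V^k_{e,j}(A)$ for arbitrarily negative $e$.

\begin{lemma}\label{L:cell}
Let $z\in Z_\infty(X)^m_p$, let $s\geq p$, and put $X'=X\langle z,s\rangle$.
\begin{enumerate}
\item The map $U(X)\to U(X')$ is surjective, with kernel $R\cdot[z]$.
\item The map $V^k_{e,j}(X)\to V^k_{e,j}(X')$ is injective, except possibly when $(e,k)=(p,m-1)$ and $j>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Kk=\Kk(p,s;m-1)$ and use the long exact sequence of \eqref{E:ses}. For $p\leq j\leq s$, the generator of $T(\Kk)^{m-1}_j$ lifts to the image of $b$ in $X'[j,\infty)$. The differential of this lift is $z$ if $j=p$, and $0$ if $j>p$. In degrees other than $m$ and $m-1$, the map $T(X)\to T(X')$ is an isomorphism.

In degree $m$ we get $T(X')^m=T(X)^m/R\cdot[z]$. Since $[z]\in U(X)$, the submodule $R\cdot[z]$ lies in the image of every power of $t$. So each $V^m_{e,j}$ is unchanged, and $U(X')^m=U(X)^m/R\cdot[z]$.

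In degree $m-1$, which we now omit from the notation, there is an exact sequence
\[
0\to T(X)\to T(X')\to T(\Kk).
\]
For $e<p$ we have $T(X)_e=T(X')_e$. This gives $U(X)=U(X')$, and proves (2) for $e<p$. In columns $>p$ the element $b$ is a cocycle, and its classes split $T(X')\to T(\Kk)$ compatibly with $t$. So in these columns $T(X)$ is a direct summand of $T(X')$ as an $R[t]$-module, which proves (2) for $e>p$.

Finally let $e=p\leq j\leq s$, and suppose that $y\in T(X')_p$ has $t^{j-p}y\in T(X)_j$. The map $t^{j-p}$ is injective on $T(\Kk)_p$, so $y$ maps to zero there. Hence $y\in T(X)_p$, as required.
\end{proof}

\begin{defn}
A \emph{threshold} is a function $\tau\colon\Z\times\Z\to\Z$ with $\tau(p,m)\geq p$. It is \emph{admissible} if $\limsup_{p\to-\infty}\tau(p,m)=+\infty$ for each $m$. An object $A$ is \emph{$\tau$-bounded} if
\[
B_\infty(A)^m_p=B_{\tau(p,m)-p+1}(A)^m_p\qquad\text{for all }p,m .
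\]
A morphism is \emph{$\tau$-tame} if it induces an injection on $V^k_{e,j}$ whenever $e\leq j\leq\tau(e,k+1)$.
\end{defn}

Since the differential of $E_r$ has image $B_{r+1}/B_r$, this definition of $\tau$-boundedness agrees with the one in the introduction. Split monomorphisms are $\tau$-tame. By Lemma~\ref{L:cell}, so is $X\to X\langle z,s\rangle$ when $z\in Z_\infty(X)^m_p$ and $s\geq\tau(p,m)$.

\begin{prop}\label{P:colim}
Let $\tau$ be admissible. Let $(X_\alpha)$ be a transfinite sequence, continuous at limit ordinals, in which each $X_\alpha\to X_{\alpha+1}$ is $\tau$-tame. Then $\colim_{\alpha<\beta}U(X_\alpha)\to U(X_\beta)$ is an isomorphism for every limit ordinal $\beta$.
\end{prop}

\begin{proof}
The functors $V^k_{e,j}$ commute with filtered colimits, so by transfinite induction every $X_\alpha\to X_\beta$ is $\tau$-tame. The map in the statement is injective because $T$ commutes with filtered colimits and these are exact.

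Let $y\in U(X_\beta)^k_j$, and choose $\alpha<\beta$ and $x\in T(X_\alpha)^k_j$ mapping to $y$. If $e\leq j\leq\tau(e,k+1)$, then $x$ vanishes in $V^k_{e,j}(X_\alpha)$, because $y$ vanishes in $V^k_{e,j}(X_\beta)$. By admissibility there are arbitrarily negative such $e$. Hence $x\in U(X_\alpha)$.
\end{proof}

\subsection{Model category structures}

Fix an admissible threshold $\tau$.

\begin{defn}
With $p,m$ ranging over $\Z$ and $s,s'$ over the integers $\geq\tau(p,m)$, let
\begin{align*}
I_\tau&=\{0\to\Pp(p,m)\}\cup\{\Pp(p,m)\to\Qq(p,s;m)\},\\
J_\tau&=\{0\to\Qq(p,s;m)\}\cup\{\Qq(p,s';m)\to\Qq(p,s';m)\langle a_0,s\rangle\}.
\end{align*}
\end{defn}

\begin{prop}\label{P:fib}
A morphism $f\colon X\to Y$ lies in $\cl{J_\tau}{inj}$ if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(F1)] Every witness $\infty$-cycle of $Y$ with leading term in $B_\infty(Y)$ is the image of a witness $\infty$-cycle of $X$ with leading term in $B_\infty(X)$.
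\item[(F2)] Let $z\in B_\infty(X)^m_p$ and $s\geq\tau(p,m)$. Every $b\in Y[p,s]^{m-1}$ with $db=f(z)$ is the image of some $\tilde b\in X[p,s]^{m-1}$ with $d\tilde b=z$.
\end{itemize}
\end{prop}

\begin{proof}
A morphism $\Qq(p,s;m)\to A$ is a pair $(a,b)$, where $a$ is a witness $\infty$-cycle and $b\in A[p,s]$ has $db=a_0$. A witness $\infty$-cycle $a$ belongs to such a pair, for some $s\geq\tau(p,m)$, if and only if $a_0\in B_\infty(A)$. Also, every element of $B_\infty(A)\subseteq Z_\infty(A)$ is a leading term. So lifting against the second family of $J_\tau$ is equivalent to (F2), and lifting against the first family implies (F1). Conversely, given a pair $(a,b)$ in $Y$, we lift $a$ by (F1) and then $b$ by (F2).
\end{proof}

\begin{prop}\label{P:Jcell}
We have $\cl{J_\tau}{cell}\subseteq\Ee_\infty\cap\cl{I_\tau}{cell}$.
\end{prop}

\begin{proof}
The first family of $J_\tau$ consists of composites of two members of $I_\tau$, and the second of pushouts of members of $I_\tau$. So $\cl{J_\tau}{cell}\subseteq\cl{I_\tau}{cell}$.

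A pushout of a member of $J_\tau$ has the form $X\to X\oplus\Qq(p,s;m)$, or the form $X\to X\langle z,s\rangle$ with $z\in B_\infty(X)^m_p$ and $s\geq\tau(p,m)$. Both are $\tau$-tame. By Example~\ref{E:trees} and Lemma~\ref{L:cell}, we have $U(\Qq(p,s;m))=0$. In the second case $[z]=0$. So both induce isomorphisms on $U$. By Proposition~\ref{P:colim} the same holds for their transfinite compositions, and Lemma~\ref{L:socle} concludes the proof.
\end{proof}

\begin{prop}\label{P:Iinj}
We have $\cl{I_\tau}{inj}=\Ee_\infty\cap\cl{J_\tau}{inj}$.
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ lie in $\cl{I_\tau}{inj}$. It lies in $\cl{J_\tau}{inj}$ because $J_\tau\subseteq\cl{I_\tau}{cell}$. Witness $\infty$-cycles lift along $f$, so $E_\infty(f)$ is surjective. Suppose that $a$ is a witness $\infty$-cycle of $X$ in position $(p,m)$ with $f(a_0)\in B_\infty(Y)$. Then $f(a_0)=db$ with $b\in Y[p,s]$ for some $s\geq\tau(p,m)$. Lifting against $\Pp(p,m)\to\Qq(p,s;m)$ shows that $a_0\in B_\infty(X)$. So $E_\infty(f)$ is injective.

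Conversely, let $f\in\Ee_\infty$ satisfy (F1) and (F2). Given a witness $\infty$-cycle $a$ of $Y$, choose a witness $\infty$-cycle $a'$ of $X$ with $a_0-f(a'_0)\in B_\infty(Y)$. By (F1), $a-f(a')$ lifts to $X$, and hence so does $a$. A lifting problem against $\Pp(p,m)\to\Qq(p,s;m)$ consists of a witness $\infty$-cycle $a$ of $X$ and an element $b\in Y[p,s]$ with $db=f(a_0)$. As $E_\infty(f)$ is injective, $a_0\in B_\infty(X)$, and (F2) solves the problem.
\end{proof}

\begin{thm}\label{T:model}
Let $2\leq n\leq\infty$ and let $\tau$ be an admissible threshold. There is a right proper cofibrantly generated model structure $(\ncpx)_{\infty,\tau}$ on $\ncpx$ in which:
\begin{enumerate}
\item the weak equivalences are the $E_\infty$-isomorphisms;
\item the fibrations are the morphisms satisfying \textup{(F1)} and \textup{(F2)}, and the fibrant objects are the $\tau$-bounded ones;
\item $I_\tau$ generates the cofibrations and $J_\tau$ generates the trivial cofibrations.
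\end{enumerate}
\end{thm}

\begin{proof}
The model structure is given by Theorem~\ref{T:kan} and Propositions~\ref{P:fib}, \ref{P:Jcell} and~\ref{P:Iinj}. For $X\to0$, condition (F1) is automatic and (F2) says that $X$ is $\tau$-bounded.

For right properness, let $f\colon X\to Y$ be a fibration and $w\colon Y'\to Y$ a weak equivalence. Let $g\colon X'=X\times_YY'\to X$ be the projection. Given a witness $\infty$-cycle $a$ of $X$, choose one, $a'$, of $Y'$ with $w(a'_0)-f(a_0)\in B_\infty(Y)$. By (F1) we have $w(a')-f(a)=f(u)$ for a witness $\infty$-cycle $u$ with $u_0\in B_\infty(X)$. Then $(a+u,a')$ is a witness $\infty$-cycle of $X'$, and $E_\infty(g)$ takes its class to that of $a$. So $E_\infty(g)$ is surjective.

Now let $(z,z')\in Z_\infty(X')^m_p$ with $z\in B_\infty(X)$. Then $w(z')=f(z)\in B_\infty(Y)$, so $z'\in B_\infty(Y')$. Write $z'=db'$ with $b'\in Y'[p,s]$ and $s\geq\tau(p,m)$. By (F2), $w(b')$ lifts to $b\in X[p,s]$ with $db=z$. Then $(z,z')=d(b,b')$ in $X'[p,s]$, so $E_\infty(g)$ is injective.
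\end{proof}

\section{Relationships between the model category structures}\label{S:rel}

\subsection{The homotopy category}

By a \emph{cell complex} we mean an object $A$ such that $0\to A$ lies in $\cl{I_\tau}{cell}$. Let $\bgmod$ be the category of bigraded $R$-modules.

\begin{lemma}\label{L:ext}
Let $A$ be a cell complex, let $i\colon A\to A'$ lie in $\cl{I_\tau}{cell}$, and let $G$ be $\tau$-bounded. Suppose that $f\colon A\to G$ and $\varphi\colon E_\infty(A')\to E_\infty(G)$ satisfy $\varphi\circ E_\infty(i)=E_\infty(f)$. Then $f$ extends to a morphism $f'\colon A'\to G$ with $E_\infty(f')=\varphi$.
\end{lemma}

\begin{proof}
By Example~\ref{E:trees}, Lemma~\ref{L:cell} and Proposition~\ref{P:colim}, $t$ acts as zero on $U$ of any cell complex. So $E_\infty=U$ on cell complexes. Write $i$ as the composition of a sequence $(A_\alpha)$ of pushouts of members of $I_\tau$. Let $\varphi_\alpha$ be the composite of $\varphi$ with $E_\infty(A_\alpha)\to E_\infty(A')$. We construct compatible morphisms $f_\alpha\colon A_\alpha\to G$ inducing $\varphi_\alpha$.

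If $A_{\alpha+1}=A_\alpha\oplus\Pp(p,m)$, then $E_\infty$ gains a free summand $R\cdot[a_0]$. We send $\Pp(p,m)$ to a witness $\infty$-cycle representing $\varphi_{\alpha+1}[a_0]$.

If $A_{\alpha+1}=A_\alpha\langle z,s\rangle$, then $\varphi_\alpha[z]=0$, so $f_\alpha(z)\in B_\infty(G)$. As $G$ is $\tau$-bounded and $s\geq\tau(p,m)$, the morphism $f_\alpha$ extends. The extension induces $\varphi_{\alpha+1}$ because $E_\infty(A_\alpha)\to E_\infty(A_{\alpha+1})$ is surjective.

At limit ordinals we pass to the colimit and use Proposition~\ref{P:colim}.
\end{proof}

\begin{thm}\label{T:ho}
The functor $E_\infty$ induces an equivalence of categories
\[
\ncpx[\Ee_\infty^{-1}]\longrightarrow\bgmod .
\]
The loop functor of $(\ncpx)_{\infty,\tau}$ is zero, and all its derived mapping spaces are homotopy discrete.
\end{thm}

\begin{proof}
The functor is essentially surjective, since a bigraded module with zero differentials is its own limit page. Every object is weakly equivalent to a cell complex and to a fibrant object. So it remains to show that $[A,G]\to\bgmod(E_\infty A,E_\infty G)$ is bijective when $A$ is a cell complex and $G$ is fibrant.

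Surjectivity is Lemma~\ref{L:ext} for $0\to A$. Suppose that $f,g\colon A\to G$ agree on $E_\infty$. Factor the fold map as a member $A\oplus A\to A'$ of $\cl{I_\tau}{cell}$ followed by a trivial fibration $\pi\colon A'\to A$. Lemma~\ref{L:ext}, with $\varphi=E_\infty(f\pi)$, extends $(f,g)$ to $A'$. So $f$ and $g$ are homotopic.

For $s\geq\tau(p,m)$, the morphism $\Pp(p,m)\to\Qq(p,s;m)$ is a cofibration from a cofibrant object to a weakly trivial one. Its cokernel $\Kk(p,s;m-1)$ is therefore the suspension of $\Pp(p,m)$, and this is weakly trivial. By the first part,
\[
E_\infty(\Omega G)^m_p\cong[\Pp(p,m),\Omega G]\cong[\Sigma\Pp(p,m),G]=0
\]
for all $p,m$ and $G$. Thus $\Omega=0$. The mapping space from $A$ to $G$ is computed by a cosimplicial frame on $A$, so it is a simplicial abelian group. Its homotopy groups are $[A,\Omega^kG]$ by \cite[Lemma 6.1.2]{hovey}, and these vanish for $k\geq1$.
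\end{proof}

The model structures for finite $r$ are stable, by \cite{br2} and \cite[Theorem 4.5]{fglw}. So none of them is Quillen equivalent to $(\ncpx)_{\infty,\tau}$.

\subsection{Quillen equivalences}

For $n\leq l$, the inclusion $i_{l,n}\colon\ncpx\to\cpx{l}$ is a restriction of scalars, and has a left adjoint $p_{l,n}$ \cite[Section 4.2]{fglw}.

\begin{thm}\label{T:equiv}
Let $2\leq n\leq l\leq\infty$ and let $\tau\leq\tau'$ be admissible thresholds. Then
\[
p_{l,n}\colon(\cpx{l})_{\infty,\tau'}\rightleftarrows(\ncpx)_{\infty,\tau}\colon i_{l,n}
\]
is a Quillen equivalence. Consequently all the model structures of Theorem~\ref{T:model} are connected by zigzags of Quillen equivalences.
\end{thm}

\begin{proof}
The functor $i_{l,n}$ does not change $E_\infty$. It preserves fibrations, since (F1) does not involve the threshold and (F2) for $\tau$ implies (F2) for $\tau'$. So it is right Quillen. Its derived functor commutes with the equivalences of Theorem~\ref{T:ho}, and hence is an equivalence. For the last assertion, note that the maximum of two admissible thresholds is admissible.
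\end{proof}

\section{Constraints on model structures for the limit page}\label{S:sharp}

The model structures considered in this section are arbitrary. In particular they need not be cofibrantly generated.

\begin{lemma}\label{L:long}
Suppose that $\ncpx$ has a model structure whose weak equivalences lie in $\Ee_\infty$, and let $\Kk(p,s;m)\to G$ be a trivial cofibration. Then there is some $e<p$ with $B_\infty(G)^{m+1}_e\neq B_{s-e}(G)^{m+1}_e$.
\end{lemma}

\begin{proof}
Let $x\in T(G)^m_s$ be the image of the class of the leading term of $\Kk(p,s;m)$. Including a segment in the star gives a morphism $\Kk(p,s;m)\to\Pp(s,m)$. Let $\Pp(s,m)\to G'$ be the pushout of the given trivial cofibration along it. This is an $E_\infty$-isomorphism, so $[a_0]$ has non-zero image in $T(G')$. That element is also the image of $x$, so $x\neq0$.

We have $E_\infty(G)=0$, and so $U(G)=0$. Since $x$ comes from $T(G)_p$, there is some $e<p$ such that $x$ comes from $T(G)_{e+1}$ but not from $T(G)_e$. Let $c$ be a cocycle of $G[e+1,\infty)$ whose class maps to $x$. Its differential in $G[e,\infty)$ is an element $z\in B_\infty(G)^{m+1}_e$. Suppose that $z=dc'$ with $c'\in G[e,s-1]$. Then $c-c'$ is a cocycle of $G[e,\infty)$ whose class maps to $x$, which is a contradiction. So $z\notin B_{s-e}(G)$.
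\end{proof}

\begin{thm}\label{T:sharp}
Suppose that $\ncpx$ has a model structure whose class of weak equivalences is $\Ee_\infty$. Then there is a threshold $\tau$ such that all fibrant objects are $\tau$-bounded, and every threshold with this property is admissible.
\end{thm}

\begin{proof}
If there is no such threshold, then for some position $(p,m)$ there are fibrant objects $G_r$ and elements $z_r\in B_\infty(G_r)^m_p\setminus B_r(G_r)^m_p$, for all $r\geq1$. Put $G=\prod_rG_r$. Each $Z_k$ and $B_k$ with $k$ finite commutes with products. So $(z_r)_r$ lies in $Z_\infty(G)$ but not in $B_\infty(G)$, and its class is a non-zero element of the kernel of $E_\infty(G)\to\prod_rE_\infty(G_r)$. However, a product of fibrant objects is a product in the homotopy category. That category depends only on the weak equivalences, so this map is an isomorphism by Theorem~\ref{T:ho}. This contradiction shows that $\tau$ exists.

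Now let all fibrant objects be $\tau$-bounded. Given $m$ and $p\leq s$, choose a trivial cofibration $\Kk(p,s;m-1)\to G$ with $G$ fibrant. Lemma~\ref{L:long} gives $e<p$ with $\tau(e,m)-e+1>s-e$, that is, $\tau(e,m)\geq s$. As $p\leq s$ are arbitrary, $\tau$ is admissible.
\end{proof}

With our signs, the tensor product of $n$-multicomplexes has $d_i(a\otimes b)=d_ia\otimes b+(-1)^{m}a\otimes d_ib$ for $a$ of degree $m$.

\begin{corollary}\label{C:no}
In a model structure on $\ncpx$ whose class of weak equivalences is $\Ee_\infty$:
\begin{enumerate}
\item the class of fibrant objects is not invariant under shifting columns, and in particular some object is not fibrant;
\item the pushout-product axiom fails;
\item left properness fails.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau$ be as in Theorem~\ref{T:sharp}, and put $\tau_0(p,m)=p+\tau(0,m)$. This threshold is not admissible, so some fibrant object is not $\tau_0$-bounded. If all shifts of a fibrant object are fibrant, then it is $\tau_0$-bounded. This proves (1).

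For (2), we assume the axiom and show that every fibrant $G$ is $\tau_0$-bounded. Let $z\in B_\infty(G)^m_p$ and put $s=\tau(0,m)$. Let $R_p$ be a copy of $R$ in position $(p,0)$. Write $G=R_p\otimes X$ and $z=1\otimes x$, with $x\in B_\infty(X)^m_0$. Choose a weak equivalence $\varepsilon\colon C\to R_p$ with $C$ cofibrant, and an element $a\in Z_\infty(C)^0_p$ with $\varepsilon(a)=1$. Choose also a trivial cofibration $j\colon X\to X'$ with $X'$ fibrant.

By the axiom, $C\otimes j$ is a trivial cofibration. So $\varepsilon\otimes X$ extends to a morphism $g\colon C\otimes X'\to G$. As $X'$ is $\tau$-bounded, $j(x)=db$ for some $b\in X'[0,s]$. Let $c$ be a cocycle of $C[p-s,p]$ with component $a$ in column $p$. The terms $d_ic$ sum to zero in columns $\geq p-s$, so they contribute nothing to $d(c\otimes b)$ in columns $\geq p$. Hence the part of $c\otimes b$ in $(C\otimes X')[p,p+s]$ has differential $a\otimes j(x)$. Applying $g$ gives $z\in B_{s+1}(G)$, as claimed.

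For (3), write $\Pp=\Pp(0,0)$ and $\Ll=\Ll(0,0)$. Truncating the universal cocycle of $\Ll$ gives a witness $\infty$-cycle, and so a morphism $w\colon\Pp\to\Ll$. It is an $E_\infty$-isomorphism by Example~\ref{E:trees}. Factor $\Pp\to\Pp\langle a_0,0\rangle$ as a cofibration $\Pp\to C$ followed by a weak equivalence, so that $E_\infty(C)=0$. Let $C\to C'$ be the pushout of $w$ along this cofibration. The morphism $\Ll\to\Ll\langle a_0,0\rangle$ factors through $C'$, and it is non-zero on $U$ by Lemma~\ref{L:cell}. So $U(C')\neq0$, whence $E_\infty(C')\neq0$. Thus $C\to C'$ is not a weak equivalence.
\end{proof}

\begin{prop}\label{P:union}
There is no model structure on $\ncpx$ whose weak equivalences are the morphisms inducing an isomorphism on some finite page.
\end{prop}

\begin{proof}
Suppose that there is one. For $s\geq0$, choose a trivial cofibration $\Kk(0,s;0)\to G_s$ with $G_s$ fibrant. We have $E_{s+2}(\Kk(0,s;0))=0$ by \cite[Corollary 6.4]{fglw}. So each $G_s\to0$ is a trivial fibration, and hence so is $\prod_sG_s\to0$. Thus there is some $N\geq1$ with $E_N(G_s)=0$ for all $s$. Then $B_\infty(G_N)=B_N(G_N)$, which contradicts Lemma~\ref{L:long}.
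\end{proof}

\section{Model structures for total cohomology}\label{S:tot}

The \emph{total complex} $\Tot A=\lim_eA[e,\infty)$ is filtered by the subcomplexes $F_p\Tot A=\lim_eA[e,p]$. Let $H(A)$ be its cohomology, with the induced filtration. Without a convergence hypothesis, $\gr H(A)$ can be smaller than $E_\infty(A)$, so it defines a different class of weak equivalences. Put
\[
D(A)_p=H(A)/F_{p-1}H(A).
\]
This is the image of $H(A)$ in $T(A)_p$, and $\gr H(A)$ is the kernel of $t$ on $D(A)$. The filtration of $H(A)$ is exhaustive, so a morphism induces an isomorphism on $\gr H$ if and only if it does so on $D$.

A cocycle of $F_p\Tot A$ of degree $m$ is the same as a morphism $\Ll(p,m)\to A$. We call it \emph{negligible} if its class lies in $\bigcap_jF_jH(A)$, that is, if this morphism is zero on $T$. A bigraded $R[t]$-module is \emph{divisible} if $t$ is surjective on it.

\begin{lemma}\label{L:div}
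The module $D(A)$ is the largest divisible submodule of $T(A)$, and $U(A)/D(A)$ has no non-zero divisible submodule. Every map of bigraded $R[t]$-modules $T(\Ll(p,m))\to T(A)$ is induced by a morphism $\Ll(p,m)\to A$.
\end{lemma}

\begin{proof}
The tower of complexes $A[e,\infty)$ has surjective transition maps, so $H(A)\to\lim_eT(A)_e$ is surjective \cite[Theorem 3.5.8]{weibel}. Any element of a divisible submodule extends to an element of this limit, and so lies in $D(A)$. Clearly $D(A)$ is divisible, and so it lies in $U(A)$. The claim about $U(A)/D(A)$ follows because an extension of divisible modules is divisible.

A map $T(\Ll(p,m))\to T(A)$ is an element of $\lim_eT(A)^m_e$ that vanishes in column $p+1$. It comes from a class in $F_pH^m(A)$, and therefore from a cocycle of $F_p\Tot A$.
\end{proof}

Fix an admissible threshold $\tau$. With $s\geq\tau(p,m)$ as before, let
\[
I'_\tau=\{0\to\Ll(p,m)\}\cup\{\Ll(p,m)\to\Ll(p,m)\langle a_0,s\rangle\}.
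\]
The pushouts of these morphisms are $X\to X\oplus\Ll(p,m)$ and $X\to X\langle z,s\rangle$, where $z$ is the leading term of a cocycle of $F_p\Tot X$. They are $\tau$-tame.

\begin{lemma}\label{L:D}
For such pushouts, $D(X\oplus\Ll(p,m))=D(X)\oplus T(\Ll(p,m))$ and $D(X\langle z,s\rangle)=D(X)/R\cdot[z]$. The functor $D$ commutes with the colimits of transfinite sequences of such pushouts. It preserves pushouts along retracts of members of $\cl{I'_\tau}{cell}$.
\end{lemma}

\begin{proof}
The first formula is clear. Since $[z]\in D(X)$, Lemma~\ref{L:cell} shows that $D(X)/R\cdot[z]$ is a divisible submodule of $U(X\langle z,s\rangle)$ with quotient $U(X)/D(X)$. By Lemma~\ref{L:div} it equals $D(X\langle z,s\rangle)$. In both cases $U/D$ is unchanged.

Let $(X_\alpha)$ be a transfinite sequence of such pushouts, and let $\beta$ be a limit ordinal. By induction and Proposition~\ref{P:colim}, $\colim_{\alpha<\beta}D(X_\alpha)$ is a divisible submodule of $U(X_\beta)$ with quotient $U(X_0)/D(X_0)$. So it equals $D(X_\beta)$.

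The two formulas are natural in $X$. By transfinite induction, $D$ therefore preserves pushouts along members of $\cl{I'_\tau}{cell}$. This property passes to retracts.
\end{proof}

\begin{thm}\label{T:tot}
Let $2\leq n\leq\infty$ and let $\tau$ be admissible. There is a left and right proper cofibrantly generated model structure on $\ncpx$ in which:
\begin{enumerate}
\item the weak equivalences are the morphisms inducing an isomorphism on $\gr H$;
\item the fibrations are the morphisms $X\to Y$ satisfying \textup{(F2)} and the condition
\begin{itemize}
\item[(F1$'$)] for each $p$, every negligible cocycle of $F_p\Tot Y$ is the image of a negligible cocycle of $F_p\Tot X$;
\end{itemize}
\item $I'_\tau$ generates the cofibrations.
\end{enumerate}
The functor $D$ identifies the homotopy category with the category of divisible bigraded $R[t]$-modules on which $t$ is locally nilpotent. The adjunctions of Theorem~\ref{T:equiv} are Quillen equivalences for these structures too.
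\end{thm}

\begin{proof}
\emph{Generating trivial cofibrations.} Let $\sigma=(s_0,s_1,\dots)$ be a sequence with $s_k\geq\tau(p-k,m)$. Put $\Nn_0=\Ll(p,m)$ and let $c^0$ be its universal cocycle. Given a cocycle $c^k\in F_{p-k}\Tot\Nn_k$ with component $z_k$ in column $p-k$, put $\Nn_{k+1}=\Nn_k\langle z_k,s_k\rangle$. Put $c^{k+1}=c^k-db^k$, where $b^k$ is the adjoined element. Let $\Nn(p,\sigma;m)=\colim_k\Nn_k$. The class $[z_k]$ is the class of $c^0$ in column $p-k$, so $D(\Nn(p,\sigma;m))=0$ by Lemma~\ref{L:D}. Define
\[
J'_\tau=\{0\to\Nn(p,\sigma;m)\}\cup\{\Ll(p,m)\langle a_0,s'\rangle\to\Ll(p,m)\langle a_0,s'\rangle\langle a_0,s\rangle\},
\]
where $s,s'\geq\tau(p,m)$. These morphisms lie in $\cl{I'_\tau}{cell}$. By Lemma~\ref{L:D}, every member of $\cl{J'_\tau}{cell}$ induces an isomorphism on $D$.

\emph{Fibrations.} Each element of $B_\infty(X)_p$ is the leading term of a coboundary lying in $F_p\Tot X$. So lifting against the second family is equivalent to (F2). A cocycle of $F_p\Tot Y$ is negligible if and only if the corresponding morphism extends to some $\Nn(p,\sigma;m)$. Indeed, the leading term of a negligible cocycle lies in $B_\infty$, so the $b^k$ can be chosen one after another; the converse holds because $D(\Nn(p,\sigma;m))=0$. Thus lifting against the first family implies (F1$'$). Conversely, given $\Nn(p,\sigma;m)\to Y$, we lift $c^0$ by (F1$'$) and then $b^0,b^1,\dots$ by (F2).

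\emph{Trivial fibrations.} We use two facts. First, the class of a cocycle of $F_p\Tot A$ vanishes in $\gr_pH(A)$ if and only if its leading term lies in $B_\infty(A)$. Second, if $w\colon A\to A'$ is a weak equivalence, then every cocycle of $F_p\Tot A'$ differs by a negligible cocycle from the image of a cocycle of $F_p\Tot A$. This follows from Lemma~\ref{L:div}, applied to the composite of $T(\Ll(p,m))\to D(A')$ with $D(w)^{-1}$.

Let $f\in\cl{I'_\tau}{inj}$. Lifting against the first family of $I'_\tau$ shows that $\gr H(f)$ is surjective. Lifting against the second shows, by the first fact, that it is injective. Conversely, let $f$ be a weak equivalence satisfying (F1$'$) and (F2). It lifts against the first family by the second fact and (F1$'$), and against the second family by the first fact and (F2). Theorem~\ref{T:kan} now gives the model structure.

\emph{Properness.} Left properness holds because $D$ preserves pushouts along cofibrations. For right properness, keep the notation of the proof of Theorem~\ref{T:model}. Given a cocycle $c\in F_p\Tot X$, choose a cocycle $c'\in F_p\Tot Y'$ with $w(c')-f(c)$ negligible, and lift this difference to a negligible cocycle $u$. The cocycle $(c+u,c')$ shows that $\gr H(g)$ is surjective. Injectivity follows from the first fact and (F2), exactly as there.

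\emph{The homotopy category.} The fibrant objects are again the $\tau$-bounded ones. Lemma~\ref{L:ext} holds for $I'_\tau$ and $D$ in place of $I_\tau$ and $E_\infty$. Its proof applies with Lemma~\ref{L:D} describing each step, and with Lemma~\ref{L:div} supplying the morphism on a new summand $\Ll(p,m)$. As in Theorem~\ref{T:ho}, it follows that $D$ is fully faithful on the homotopy category.

Let $M$ be divisible with $t$ locally nilpotent. Each homogeneous element of $M$ lies in the image of some $T(\Ll(p,m))$. So there is a direct sum $A_0$ of objects $\Ll(p,m)$ with a surjection $D(A_0)\to M$. Given $D(A_k)\to M$, form $A_{k+1}$ by attaching a cell for each homogeneous element of its kernel that is killed by $t$. By Lemma~\ref{L:D}, $D(A_{k+1})$ is the quotient of $D(A_k)$ by these elements. Since $t$ is locally nilpotent, $D(\colim_kA_k)\cong M$. So $D$ is essentially surjective. The last assertion now follows as in Theorem~\ref{T:equiv}.
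\end{proof}

\section{Model structures on bounded multicomplexes}\label{S:bounded}

For finite $r$, model structures on the left half-plane are obtained in \cite[Proposition 5.11]{fglw}. There the differentials arriving in a given position have bounded length, and no threshold needs to be chosen for $r=\infty$.

\begin{prop}
The category of $n$-multicomplexes concentrated in columns $p\leq0$ has a right proper cofibrantly generated model structure in which the weak equivalences are the $E_\infty$-isomorphisms and every object is fibrant. The fibrations are the morphisms satisfying \textup{(F1)}, and satisfying \textup{(F2)} for $p\leq0$ and $s=0$.
\end{prop}

\begin{proof}
This subcategory is closed under limits and colimits, and contains $\Pp(p,m)$ and $\Qq(p,0;m)$ for $p\leq0$. Put $\tau(p,m)=\max(p,0)$, and keep only the members of $I_\tau$ and $J_\tau$ with $p\leq0$ and $s=s'=0$. Every object is $\tau$-bounded, since $A[p,\infty)=A[p,0]$ for $p\leq 0$.

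In Section~\ref{S:model}, admissibility was used only in Proposition~\ref{P:colim}, to find arbitrarily negative $e$ with $e\leq j\leq\tau(e,k+1)$. Here any $e\leq j$ will do if $j\leq0$, while $T(A)_j=0$ if $j>0$. So Proposition~\ref{P:colim} holds in the subcategory, and the rest of the proof of Theorem~\ref{T:model} applies unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aitken} C.~Aitken, \emph{Model structures on infinity-categories of filtrations}, arXiv:2402.17921.

\bibitem{boardman} J.~M.~Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999), 49--84.

\bibitem{br1} J.~A.~Brotherston, \emph{Monoidal model structures on filtered chain complexes relating to spectral sequences}, arXiv:2402.09207.

\bibitem{br2} J.~A.~Brotherston, \emph{A distributive lattice of model structures relating to spectral sequences}, arXiv:2402.09893.

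\bibitem{celw} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse, \emph{Model category structures and spectral sequences}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2815--2848.

\bibitem{clw} J.~Cirici, M.~Livernet and S.~Whitehouse, \emph{Model category structures on truncated multicomplexes for complex geometry}, Bull. Lond. Math. Soc., doi:10.1112/blms.70239; arXiv:2501.13509.

\bibitem{fglw} X.~Fu, A.~Guan, M.~Livernet and S.~Whitehouse, \emph{Model category structures on multicomplexes}, Topology Appl. \textbf{316} (2022), 108104. Numbering as in arXiv:2001.10873.

\bibitem{fuchs} L.~Fuchs, \emph{Infinite abelian groups}, Vols.~I and II, Academic Press, 1970 and 1973.

\bibitem{hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{hu} J.~Hu, \emph{Quillen equivalences for truncated multicomplexes}, arXiv:2608.07227.

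\bibitem{lw} M.~Livernet and S.~Whitehouse, \emph{Homotopy theory of spectral sequences}, Homology Homotopy Appl. \textbf{26} (2024), 69--86.

\bibitem{lwz} M.~Livernet, S.~Whitehouse and S.~Ziegenhagen, \emph{On the spectral sequence associated to a multicomplex}, J. Pure Appl. Algebra \textbf{224} (2020), 528--535.

\bibitem{mr} F.~Muro and C.~Roitzheim, \emph{Homotopy theory of bicomplexes}, J. Pure Appl. Algebra \textbf{223} (2019), 1913--1939.

\bibitem{weibel} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
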